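# Exact shape and precision threshold of round-off swellings on invariant curves

Claude

*Autonomous unpublished manuscript*

*We prove how rounding to D decimal places deforms an attracting quasi-periodic invariant curve of the three-dimensional Mira map. For any number of turns, the computed orbit fills an explicit band of radius (W+o(1))·10⁻ᴰ, so ordinary deterministic rounding attains the worst-case error bound. For a related quadratic map with detuning of order 1/N from resonance, we determine the number of digits needed to avoid the artifact up to O(ln N). It grows linearly in N, although the curve stays smooth and its normal Lyapunov exponents stay bounded away from zero.*

Keywords: torus doublings; machine arithmetic error; invariant curve; delayed bifurcation

**Introduction**

An invariant curve doubles when its normal multiplier passes through −1. Stability is an average property, so an attracting curve may still have stretches along which normal perturbations grow. Nikitin and Stankevich [1] observed local swellings on an 8-turn curve of the Mira map. At one parameter value the swellings vanished with 22 digits, and at a neighboring value a splitting persisted. These numerical observations leave open what shape the artifact has, how many digits remove it, and whether some fixed precision is always enough.

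The amplification mechanism is known. Haro and Simó [2] and Broer, Simó and Vitolo [3] showed numerically that amplified round-off can make smooth curves of skew products look strange. Noise also shortens the delay in a slow passage through a bifurcation. See [4, 5] for period doubling, and [6] for rigorous estimates for the pitchfork with white noise.

Actual rounding, however, is deterministic, and its errors could in principle cancel. Their asymptotic independence is known for fixed non-resonant maps when the initial points are spread over the phase space [7, 8]. That does not cover initial points on a curve, where nonlinear amplification of the errors is the question, nor maps that vary with the precision.

In this paper we prove two results for deterministic rounding. Theorem 1 gives the exact limiting shape of the artifact on every attracting quasi-periodic C² curve of the Mira map. It needs no Diophantine or genericity assumption. Theorem 2 gives matching necessary and sufficient numbers of digits in an explicit quadratic family, and shows that no fixed precision serves the whole family.

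## 2. Objects and Methods of Study

We consider maps $F(x,y,z)=(y,z,f(x,y,z))$ and write their orbits as $p_n=(x_n,x_{n+1},x_{n+2})$. The Mira map, in the form used in [1], has

$$f=Bx+Az-Cy-y^2,\qquad B\ne0. \tag{1}$$

Let $\delta=10^{-D}$, and let $[s]$ be the multiple of $\delta$ nearest to $s$, with any rule for ties. Points are rounded coordinatewise. A *computed orbit* starts in $\delta\mathbb Z^3$ and satisfies

$$x_{n+3}=[f(p_n)]=f(p_n)+\delta e_n,\qquad |e_n|\le\tfrac12. \tag{2}$$

Thus $f$ is evaluated exactly and rounded once per step. No randomness is assumed.

We use four standard results.

**(R1)** A C² circle diffeomorphism with irrational rotation number is conjugate to a rotation and is ergodic for Lebesgue measure [9, Ch. 12]. In particular, it has no wandering set of positive measure.

**(R2)** Let $\sigma$ be a polynomial automorphism of $\mathbb C^d$, $p$ a point and $Y$ an algebraic subset. Then $\{n\in\mathbb Z:\sigma^n p\in Y\}$ is the union of a finite set and finitely many two-sided arithmetic progressions (Bell [10]).

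**(R3)** For $b,m>0$ there is a continuous function $\chi\ge\mathbf 1_{[-b,b]}$ with integral $2b+1/m$ whose Fourier transform is supported in $[-m,m]$ (Selberg; see [11]).

**(R4)** On any interval of length at most $2\pi$, the integral of $e^{i\lambda\cos(\theta+\alpha)}\,d\theta$ is $O(\lambda^{-1/2})$, with an absolute constant (van der Corput; see [12, Ch. VIII]).

## 3. Shape of the Computed Multi-Turn Invariant Curve

Let $F$ be the Mira map. Let $\Gamma$ be an invariant finite union of disjoint embedded closed C² curves, in which every orbit is dense. This covers multi-turn curves with one component or with several. Let $\pi_q$ be the orthogonal projection onto the plane normal to $\Gamma$ at $q$. We assume that $\Gamma$ is attracting in the sense that

$$\|\pi_{F^nq}\,DF^n(q)\|=O(\lambda^n)\quad\text{uniformly in }q\in\Gamma,\text{ for some }\lambda<1.$$

With $\mathbf z=(0,0,1)^T$, define

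$$b_j(q)=\pi_q\,DF^j(F^{-j}q)\,\mathbf z,\qquad 
\mathcal Z=\Big\{\Big(q,\sum_{j\ge0}t_jb_j(q)\Big):q\in\Gamma,\ |t_j|\le\tfrac12\Big\}.$$

The *band* $\mathcal Z$ is compact. Its cross-sections are centrally symmetric convex sets. They have interior, because $b_0,b_1,b_2$ span the normal plane. The largest radius of the band is

$$W=\frac12\max_{q\in\Gamma}\ \max_{|\nu|=1}\ \sum_{j\ge0}|\langle\nu,b_j(q)\rangle|.$$

Such sums are the usual worst-case bounds for linear systems with bounded disturbances. We show that the rounding rule (2) realizes all of them.

For $p$ near $\Gamma$, let $q(p)$ be the nearest point of $\Gamma$, and define the magnified point $\Xi(p)=\big(q(p),(p-q(p))/\delta\big)$.

**Theorem 1.** *There is a neighborhood $U$ of $\Gamma$ such that for every $\eta>0$ there is $T_0$ with the following properties.*

*(a) For all large $D$, every computed orbit starting in $U$ satisfies $\operatorname{dist}(\Xi(p_n),\mathcal Z)\le\eta$ for all large $n$. If $p_0=[q]$ with $q\in\Gamma$, this holds for all $n\ge T_0$.*

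*(b) For every $T_1\ge T_0$ there is $T_2$ such that the following holds for all large $D$. For all $q\in\Gamma$ outside a set of length at most $\eta$, the computed orbit of $[q]$ gives a set $\{\Xi(p_n):T_1\le n\le T_2\}$ within Hausdorff distance $\eta$ of $\mathcal Z$.*

In particular, the orbits in (b) satisfy

$$(W-\eta)\,10^{-D}\le\sup_{n\ge T_1}\operatorname{dist}(p_n,\Gamma)\le(W+\eta)\,10^{-D}.$$

The proof rests on the absence of linear relations along the curve. Let $X_n(p)$ be the first coordinate of $F^np$. It is a polynomial for every $n\in\mathbb Z$.

**Lemma 1.** *Let $k_0,\dots,k_s$ be numbers, not all zero, let $c$ be a constant, and let $m\ge1$. Only finitely many $p\in\mathbb C^3$ satisfy $\sum_jk_jX_{t+j}(p)=c$ for all $t\in m\mathbb Z$.*

*Proof.* The solution set is algebraic. If it is infinite, it contains an algebraic curve. A branch of this curve at infinity gives a solution $p(\tau)$ whose coordinates are Laurent series, at least one with a pole. Let $d_n\ge0$ be the pole order of $x_n=X_n(p(\tau))$. No three consecutive $d_n$ vanish, since $F$ and $F^{-1}$ are polynomial. By (1),

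$$Bx_{n-1}=x_n^2+Cx_n-Ax_{n+1}+x_{n+2}.$$

Suppose that $2d_n>\max(d_{n+1},d_{n+2})$ for some $n$. Then $d_{n-1}=2d_n>0$, and the same inequality holds at $n-1$. Hence $d_{n-j}=2^jd_n$ for all $j\ge0$. For $t+s\le n$, the first nonzero term of $\sum k_jx_{t+j}$ has a pole of strictly higher order than all the others. So the sum is not constant, a contradiction.

Therefore $2d_n\le\max(d_{n+1},d_{n+2})$ for all $n$. This gives $\max(d_{n-2},d_{n-1})\le\frac12\max(d_n,d_{n+1})$. The $d_n$ are integers, so they vanish for all sufficiently negative $n$, again a contradiction. ∎

**Lemma 2.** *If $k_0,\dots,k_s$ are real and not all zero, then $P=\sum k_jX_j$ has nonzero derivative along $\Gamma$ almost everywhere.*

*Proof.* Let $E\subset\Gamma$ be the closed set where this derivative vanishes, and suppose that it has positive length. The components of $\Gamma$ are permuted cyclically, and the return map to each has irrational rotation number. By (R1), some $q\in E$ returns to $E$ infinitely often.

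Apply (R2) to the automorphism $(p,v)\mapsto(Fp,DF(p)v)$ of $\mathbb C^6$, the set $\{dP_p(v)=0\}$, and the point $(q,\tau)$, where $\tau\neq0$ is tangent to $\Gamma$ at $q$. It follows that $F^nq\in E$ for all $n$ in a progression $n_0+m\mathbb Z$. We may take $m$ divisible by the number of components.

These points are dense in one component $\Gamma_0$, so $P$ is constant on $\Gamma_0$. Since $F^m\Gamma_0=\Gamma_0$, every point of $\Gamma_0$ solves the equations of Lemma 1, which is impossible. ∎

**Lemma 3.** *Fix $T$. Choose $q\in\Gamma$ according to normalized arc length, and put $p_0=[q]$. As $D\to\infty$, the vector $(q,e_0,\dots,e_{T-1})$ converges in law to one whose errors are uniform on $[-\frac12,\frac12]$ and independent of each other and of $q$.*

*Proof.* By Lemma 2, every nonzero integer combination $P$ of $X_0,\dots,X_{T+2}$ pushes arc length forward to an absolutely continuous measure. The Riemann–Lebesgue lemma gives $\int_\Gamma\chi\,e^{2\pi iP/\delta}\,ds\to0$ for every continuous $\chi$. By Weyl's criterion, the numbers $U_n=X_n(q)/\delta \bmod 1$, $0\le n\le T+2$, become uniform and independent of each other and of $q$.

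Let $\{\!\{s\}\!\}$ be the representative of $s \bmod 1$ in $[-\frac12,\frac12)$. Put $\xi_n=(x_n-X_n(q))/\delta$ and $l_n=\nabla f(F^nq)\cdot(\xi_n,\xi_{n+1},\xi_{n+2})$. For fixed $T$ these quantities are bounded. Apart from ties, $\xi_n=\{\!\{-U_n\}\!\}$ for $n\le2$, and

$$e_n=\{\!\{-U_{n+3}-l_n+O(\delta)\}\!\},\qquad \xi_{n+3}=l_n+e_n+O(\delta).$$

In the limiting recursion, $l_n$ depends only on $q,U_0,\dots,U_{n+2}$. So, conditionally on these, $e_n$ is uniform. The recursion is continuous outside a null set, and the continuous mapping theorem finishes the proof. ∎

*Proof of Theorem 1.* Write $p_n=q_n+w_n$ with $q_n=q(p_n)$. For fixed $R$, Taylor expansion gives $q_{n+R}=F^Rq_n+O_R(|w_n|+\delta)$ and

$$w_{n+R}=\pi_{F^Rq_n}DF^R(q_n)\,w_n+\delta\sum_{j<R}e_{n+R-1-j}\,b_j(F^Rq_n)+O_R\big((|w_n|+\delta)^2\big). \tag{3}$$

First fix $R$ so that the first term has norm at most $|w_n|/4$. Near $\Gamma$ we then have $|w_{n+R}|\le|w_n|/2+O(\delta)$. Hence $w_n=O(\delta)$ eventually for orbits starting in a fixed neighborhood $U$, and for all $n$ when $p_0=[q]$.

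Now apply (3) with a larger $R$. Whenever $w_{n-R}=O(\delta)$, it gives

$$\Xi(p_n)=\Big(F^Rq_{n-R},\ \sum_{j<R}e_{n-1-j}\,b_j(F^Rq_{n-R})\Big)+O(\lambda^R)+O_R(\delta). \tag{4}$$

The main term lies in $\mathcal Z$, which proves (a).

For (b), choose a finite $\eta/2$-dense subset of $\mathcal Z$, and let $(q^*,\sum t_jb_j(q^*))$ be one of its points. Fix $R$ large. On a bounded time interval, $q_n=F^nq+O(\delta)$. By (4), $\Xi(p_n)$ is within $\eta/2$ of the chosen point if $\delta$ is small, $F^nq$ is close enough to $q^*$, and $e_{n-1-j}$ is close enough to $t_j$ for all $j<R$.

By minimality, the orbit of $q$ visits each neighborhood of $q^*$ with gaps bounded uniformly in $q$. Select visits at least $R$ apart. For independent uniform errors, these visits are independent trials with a fixed positive probability of success. So the probability of missing any of the finitely many targets during $[T_1,T_2]$ tends to zero as $T_2\to\infty$.

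Success is an open condition on $(q,e_0,\dots,e_{T_2-1})$, so Lemma 3 transfers the estimate to computed orbits. Together with (a), this proves (b). ∎

The artifact is therefore a solid band, and it swells where the sums of the $b_j$ are large. Each extra digit asymptotically divides its width by ten. A splitting whose width does not tend to zero with $\delta$ cannot be a rounding artifact around such a curve.

## 4. Precision Threshold for the Destruction of an Invariant Curve

Theorem 1 concerns a fixed curve as $D\to\infty$. To find the precision at which a curve is visibly destroyed, we let the curve vary too. For an integer $N\ge2$, put

$$L=x+\frac yN+z,\qquad Q=y^2+\frac{yz}N+z^2-1,\qquad f=-y-\frac zN+\frac{L+Q}2. \tag{5}$$

This defines a quadratic diffeomorphism $F_N$ with constant Jacobian $B=0.5$. Like the Mira map, it has the Lomelí–Meiss form [13].

Define $\omega=\pi/2+\beta$ by $\sin\beta=1/(2N)$ with $0<\beta<\pi/2$, so that $2\cos\omega=-1/N$. The ellipse $\Gamma_N=\{L=Q=0\}$ is parametrized by

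$$\gamma(\psi)=\frac{(\cos(\psi-2\omega),\ \cos(\psi-\omega),\ \cos\psi)}{\sin\omega},\qquad F_N\gamma(\psi)=\gamma(\psi+\omega).$$

The number $\zeta=e^{i\omega}$ has minimal polynomial $Nt^2+t+N$. It is not a root of unity, so the motion on the ellipse is quasi-periodic. Put

$$h(\varphi)=\operatorname{arcosh}\Big(\frac{17}8+\frac{\cos\varphi}4\Big)-\ln4,\qquad 
\kappa=\frac18\int_{-\pi/2}^{\pi/2}h,\qquad \Lambda=\frac1{8\pi}\int_0^{2\pi}h.$$

The function $h$ has the sign of $\cos\varphi$, so $\kappa>0$. Strict concavity of arcosh gives $\Lambda<0$. A Taylor expansion gives $\kappa\approx0.0315$.

In this section $c$ and $C$ denote positive constants independent of $N$ and $D$.

**Theorem 2.** *Let $N$ be sufficiently large, and put $S=10^{-D}e^{\kappa N}$.*

*(a) The ellipse $\Gamma_N$ is attracting, with largest normal Lyapunov exponent $\Lambda+O(1/N)$.*

*(b) If $S\le N^{-4}$, then for every $\theta$ the computed orbit of $[\gamma(\theta)]$ stays forever within distance $CNS$ of $\Gamma_N$.*

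*(c) If $D\ge N^{2/3}$, then for all $\theta\in\Theta=[-3\pi/8,-\pi/8]$ outside a set of measure at most $C/N$, the computed orbit of $[\gamma(\theta)]$ reaches distance at least $c\min(N^{-2},N^{-C}S)$ from $\Gamma_N$ within $CN$ steps.*

*(d) For every $\eta>0$ there is $r>0$ such that, if $\eta\le D/N\le\kappa/\ln10-\eta$ and $N\ge N_0(\eta)$, the orbits in (c) reach distance at least $r$.*

Let $D_*(N)$ be the least precision from which onward at least half of the phases in $\Theta$ give computed orbits that stay within $N^{-3}$ of the curve. Parts (b) and (c) give

$$D_*(N)=\frac{\kappa}{\ln10}\,N+O(\ln N),\qquad \frac\kappa{\ln 10}\approx0.0137. \tag{6}$$

The proof has four steps.

**Step 1. Equations near the ellipse.** Use the coordinates $w=((L+Q)/2,\,L)$ and $\psi$, where

$$(y,z)=\sqrt{1+Q}\,\big(\cos(\psi-\omega),\cos\psi\big)/\sin\omega.$$

For one computed step, (5) gives the exact identities

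$$L'=\tfrac12(L+Q)+\delta e,\qquad Q'=Q+(z'-y)L',\qquad z'-y=-2\sqrt{1+Q}\,\sin\psi+L'.$$

Consequently $\psi'=\psi+\omega+O(|w|+\delta)$ and

$$w'=T(\psi)w+O(|w|^2+\delta),\qquad T(\psi)=\begin{pmatrix}3/2-\sin\psi&-1/2\\1&0\end{pmatrix}.$$

After rescaling, the linear part is the almost Mathieu equation, and the next computation is a case of Chambers' trace formula [14]. Let

$$M(\psi)=T(\psi+\tfrac{3\pi}2)\,T(\psi+\pi)\,T(\psi+\tfrac\pi2)\,T(\psi),\qquad t_j=\tfrac32-\sin(\psi+\tfrac{j\pi}2).$$

Then $\det M=1/16$ and

$$\operatorname{tr}M=t_0t_1t_2t_3-\tfrac12(t_0+t_2)(t_1+t_3)+\tfrac12=-\tfrac{17}{16}-\tfrac18\cos4\psi.$$

With $\varphi=4\psi$, the eigenvalues are $-e^{h(\varphi)}$ and $-e^{-h(\varphi)}/16$. Their moduli are greater than $4/5$ and less than $1/12$, respectively. The leading one lies below $-1$ exactly when $\cos\varphi>0$. So the orbit drifts slowly in and out of a local period doubling.

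Sample the orbit at times $4k$, and lift $\psi$ to the real line so that it changes slowly. Let $(u_k,v_k)$ be the coordinates of $w$ in a smooth unit eigenbasis of $M(\psi)$. This basis is periodic up to signs, so its derivatives are bounded. The quantity $s_k=\max(|u_k|,|v_k|)$ is comparable to the distance from $\Gamma_N$. Put $\varepsilon=16\beta=8/N+O(N^{-3})$. For $s_k$ below a small constant,

$$\begin{aligned}
\varphi_{k+1}&=\varphi_k+\varepsilon+O(s_k+\delta),\\
u_{k+1}&=-e^{h(\varphi_k)}u_k+O(s_k/N+s_k^2+\delta),\\
v_{k+1}&=-\tfrac1{16}e^{-h(\varphi_k)}v_k+O(s_k/N+s_k^2+\delta).
\end{aligned}\tag{7}$$

It follows, for such $s_k$, that

$$s_{k+1}\le e^{h(\varphi_k)+C/N+Cs_k}s_k+C\delta, \tag{8}$$

$$s_k=|u_k|\ge N\delta\ \Longrightarrow\ s_{k+1}=|u_{k+1}|\ge e^{h(\varphi_k)-C/N-Cs_k}s_k. \tag{9}$$

For the linearized equation, the same estimates hold without the terms $Cs_k$ and $\delta$, and $\varphi_k=\varphi_0+k\varepsilon$. Averaging $h$ proves (a).

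**Step 2. Sufficient precision.** Suppose that $\delta\le N^{-2}$ and $s_j\le N^{-2}$ for $j<k$. Then $\varphi_{j+1}-\varphi_j=\varepsilon(1+O(1/N))$, so

$$\sum_{j=i}^{k-1}h(\varphi_j)=I(i,k)+O\Big(\frac{k-i}N\Big),\qquad I(i,k)=\frac1\varepsilon\int_{\varphi_i}^{\varphi_k}h .$$

Since $s_0\le C\delta$, (8) gives

$$s_k\le C\delta\sum_{i=0}^ke^{I(i,k)+C(k-i)/N}. \tag{10}$$

Suppose that $[\varphi_i,\varphi_k]$ consists of $\ell$ full periods and a remainder. Then its integral of $h$ is at most $8\kappa-8\pi|\Lambda|\ell$, and $k-i\le CN(\ell+1)$. So the exponent in (10) is at most $\kappa N+C-c\ell N$. Each value of $\ell$ occurs for at most $CN$ indices $i$. Hence $s_k\le CNS$.

If $S\le N^{-4}$, this is less than $N^{-2}$, and induction proves (b).

**Step 3. The rounding errors rarely cancel.** From now on $D\ge N^{2/3}$. Partition $\Theta$ into intervals $\Delta$ with lengths between $N^{-6}/2$ and $N^{-6}$. Fix a point $\theta_\Delta\in\Delta$, and let $k_0\le CN$ be the least $k\ge0$ with $4\theta_\Delta+k\varepsilon\ge-\pi/2$.

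For $\theta\in\Delta$, the orbit runs through the contracting arc $[-3\pi/2,-\pi/2]$ until time $k_0$, up to $O(1/N)$ at the ends. Thus (7) and (10) give, inductively, $s_k\le CN\delta$ for $k\le k_0$.

Let $K=\lceil c_1\sqrt{N\ln N}\,\rceil$, where the constant $c_1$ is chosen below. Call $\theta\in\Delta$ *exceptional* if $s_k\le N^2\delta$ for all $k\le k_0+K$.

**Lemma 4.** *The exceptional phases in $\Delta$ have measure at most $C|\Delta|/N$.*

*Proof.* Put $m=4K$ and $n_0=4k_0$. Let $Y(\theta)\in\mathbb R^{m+3}$ be the exact orbit segment

$$Y_j(\theta)=\cos\big(\theta+(n_0+j-2)\omega\big)/\sin\omega,\qquad 0\le j\le m+2.$$

For exceptional $\theta$, the accumulated phase error in (7) is $O(N^3\delta)$. Therefore $\xi_j=(x_{n_0+j}-Y_j(\theta))/\delta$ satisfies $|\xi_j|\le N^4$. Define the linear forms

$$\ell_j(\xi)=\xi_{j+3}-\nabla f\big(\gamma(\theta_\Delta+(n_0+j)\omega)\big)\cdot(\xi_j,\xi_{j+1},\xi_{j+2}),\qquad 0\le j<m.$$

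By (2),

$$|\ell_j(\xi)|\le\tfrac12+O(\delta N^8+|\Delta|N^4)\le\tfrac12+\tfrac1m.$$

*These constraints define a set of small volume.* Let $\mathcal A=DF_N^m(\gamma(\theta_\Delta+n_0\omega))$. For $0\le k<K$, we have $h(4\theta_\Delta+(k_0+k)\varepsilon)\ge ck/N$. The linearized form of (9) therefore gives $\|\mathcal A\|\ge c\,e^{cK^2/N}$. Choose $c_1$ so that some entry satisfies $|\mathcal A_{il}|\ge N^{13}$, where $i,l\in\{0,1,2\}$.

Let $J$ be the square matrix whose rows are the forms $\ell_0,\dots,\ell_{m-1}$, the two coordinates among $\xi_0,\xi_1,\xi_2$ other than $\xi_l$, and $\xi_{m+i}$. The change of variables $\xi\mapsto(\xi_0,\xi_1,\xi_2,\ell_0,\dots,\ell_{m-1})$ is unitriangular. In the new variables, $\partial\xi_{m+i}/\partial\xi_l=\mathcal A_{il}$. Hence $|\det J|=|\mathcal A_{il}|$. Each column of $J$ has at most five nonzero entries, all bounded.

Put $\Phi(\xi)=\prod_j\chi_j((J\xi)_j)$. Here the $\chi_j$ are given by (R3), with $b=\frac12+\frac1m$ for the first $m$ rows and $b=N^4$ for the last three. Then $\Phi\ge0$, and

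$$|\hat\Phi(\mathbf k)|\le\hat\Phi(0)=\frac{(1+3/m)^m(2N^4+1/m)^3}{|\det J|}\le\frac CN .$$

Moreover, $\hat\Phi$ is supported in $J^T[-m,m]^{m+3}\subset[-Cm,Cm]^{m+3}$.

For exceptional $\theta$, the vector $\xi$ lies in $\mathbb Z^{m+3}-Y(\theta)/\delta$, and $\Phi(\xi)\ge1$. Thus

$$1\le\sum_{\mathbf n\in\mathbb Z^{m+3}}\Phi\big(\mathbf n-Y(\theta)/\delta\big)\le\sum_{\mathbf k\in\mathbb Z^{m+3}}\hat\Phi(\mathbf k)\,e^{-2\pi i\,\mathbf k\cdot Y(\theta)/\delta}. \tag{11}$$

To justify the second inequality, note that the periodization of $\Phi$ equals its finite Fourier series almost everywhere. Each finite partial sum of the periodization is continuous, so it lies below that series everywhere. In particular, the right side of (11) is nonnegative for every $\theta$.

*The nonzero frequencies are negligible.* For $\mathbf k\ne0$ in the support of $\hat\Phi$, the polynomial $P(t)=\sum k_jt^j$ has integer coefficients of modulus at most $Cm<N$. By Gauss's lemma, it is not divisible by $Nt^2+t+N$. The resultant $N^{\deg P}|P(\zeta)|^2$ is therefore a nonzero integer, and

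$$|P(\zeta)|\ge N^{-(m+2)/2}.$$

The function $\mathbf k\cdot Y(\theta)$ is a sinusoid in $\theta$ of amplitude $|P(\zeta)|/\sin\omega$. By (R4), the integral over $\Delta$ of the corresponding exponential is at most $C\delta^{1/2}N^{(m+2)/4}$.

There are at most $N^{m+3}$ such frequencies. Since $m\ln N=o(N^{2/3})$ and $\delta\le10^{-N^{2/3}}$, these bounds sum to at most $\delta^{1/3}\le|\Delta|$. Integrating (11) shows that the exceptional set has measure at most $2|\Delta|\hat\Phi(0)$. ∎

**Step 4. Growth of the swelling.** Let $\theta$ be non-exceptional. Let $k_1\in(k_0,k_0+K]$ be the first time with $s_{k_1}>N^2\delta$. The third equation of (7) gives $|v_{k_1}|<N^2\delta$, so $s_{k_1}=|u_{k_1}|$. Put

$$H(\varphi)=\frac1\varepsilon\int_{-\pi/2}^{\varphi}h.$$

We have $\varphi_{k_1}=-\pi/2+O(K/N)$, and hence $H(\varphi_{k_1})=O(K^2/N)=O(\ln N)$.

Let $k_2\le CN$ be the first time after $k_1$ at which $s_k>N^{-2}$ or $\varphi_k>\pi/2$. Between $k_1$ and $k_2$, induction with (9) gives $s_k=|u_k|\ge cN^2\delta\,e^{I(k_1,k)}\ge N\delta$. Combining this with (10), we obtain

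$$N^{-C}\delta\,e^{H(\varphi_{k_2})}\le s_{k_2}\le CN\delta\,e^{H(\varphi_{k_2})}. \tag{12}$$

If $\varphi_{k_2}>\pi/2$, then $H(\varphi_{k_2})=\kappa N+O(1)$, so $s_{k_2}\ge cN^{-C}S$. Otherwise $s_{k_2}>N^{-2}$. This proves (c).

Under the assumptions of (d), $S$ is exponentially large, while $s_{k_2}\le CN^{-2}$ by (8). So only the second alternative is possible, and (12) gives $H(\varphi_{k_2})=D\ln10+O(\ln N)$. Hence $\varphi_{k_2}$ lies in a compact subinterval of $(-\pi/2,\pi/2)$ that depends only on $\eta$. Choose $\sigma,h_0>0$ such that $h\ge2h_0$ on the $\sigma$-neighborhood of that subinterval.

Take $r'>0$ small. As long as $s_k\le r'$ and $|\varphi_k-\varphi_{k_2}|\le\sigma$, (9) gives $s_{k+1}\ge e^{h_0}s_k$. This can last only $O(\ln N)$ steps, and over those steps $\sum s_k\le r'/(1-e^{-h_0})$. By (7), the total change of $\varphi$ is at most

$$O\Big(\frac{\ln N}N\Big)+\frac{Cr'}{1-e^{-h_0}}.$$

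This is less than $\sigma$ for small $r'$ and large $N$. Thus $s_k$ exceeds $r'$ before the phase leaves that neighborhood, which proves (d). ∎

The departure is not merely an effect of rounding the initial point. For $\theta$ in a fixed subinterval at the left end of $\Theta$, the integral of $h$ from $4\theta$ to $\pi/2$ is negative. For the *exact* orbit of $[\gamma(\theta)]$, only the term $i=0$ remains in (10), and its exponent is bounded above. That orbit stays within $C\delta$ of the ellipse forever. Under the assumptions of (d), the computed orbit of the same point reaches distance $r$ for most of these phases.

## Conclusions

We have turned the numerical observation of [1] into two quantitative theorems for deterministic rounding. On every attracting quasi-periodic C² curve of the Mira map, with any number of turns, the artifact is the solid band $\mathcal Z$ scaled by $10^{-D}$. For the family (5), the required precision is given by (6). With a fixed fraction fewer digits, most computed orbits started on $\gamma(\Theta)$ leave a neighborhood of the curve whose size does not depend on $N$. Smoothness of a curve and a negative normal Lyapunov exponent therefore do not bound the number of digits needed to draw it.

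The results have three limits.

- The lower bounds concern one rounding per step and finite stretches of most orbits. They do not describe the cycle on which a computed orbit finally closes.
- Unbounded precision is proved for the family (5), whose curve has one turn, and not for the Mira map itself.
- We have not verified the hypotheses of Theorem 1 at the particular parameter values of [1].
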